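\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}

\title{Resizable Range Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A range filter for a set $S\subseteq[U]$ decides whether a given interval of at most $L$ points meets $S$, with no false negatives and with false-positive probability $\eps$. For a static set of $n$ keys, roughly $n\log(L/\eps)$ bits and constant query time are achievable. We extend this result to insertions and deletions. Our filter uses $(1+o(1))\,n\log(L/\eps)+O(n\log\log U)+O(U^{\gamma})$ bits, where $n$ is the \emph{current} number of keys and $\gamma>0$ is any constant. It supports queries in $O(\log\log\log(L/\eps))$ time with updates in $O(\log\log(L/\eps))$ expected amortized time, or queries in $O(1)$ time with updates in $O(\log^{\gamma}(L/\eps))$ expected amortized time. We prove that both the leading term and the $n\log\log U$ term are necessary. We also obtain a succinct data structure for exact dynamic range emptiness.
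\end{abstract}

\section{Introduction}

A \defn{range filter} with parameters $L$ and $\eps$ represents a set $S\subseteq[U]=\{0,\dots,U-1\}$ approximately. A query names an interval $I$ of at most $L$ points. If $I$ meets $S$, the filter must answer ``nonempty''. Otherwise it must answer ``empty'' with probability at least $1-\eps$. The probability is over the filter's own coins, so the guarantee covers every set and every interval. Storage systems use range filters to avoid searching for data that is not there \cite{SuRF,Grafite,Memento}.

The static problem is well understood. Goswami, Gr{\o}nlund, Larsen, and Pagh \cite{GGLP15} showed that, for small $\eps$, about $n\log(L/\eps)$ bits are needed for $n$ keys. They matched this bound up to a lower-order term, with constant query time. In the dynamic problem there are two more operations:
\begin{itemize}
\item \textbf{Insert($x$)} adds a key $x\notin S$.
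\item \textbf{Delete($x$)} removes a key $x\in S$.
\end{itemize}
A dynamic filter is \defn{resizable} if its space is bounded in terms of the current size $n=|S|$. It is not told how large $S$ will become, and it has no access to $S$ beyond its own memory.

Earlier dynamic solutions give up space, time, or the worst-case guarantee. Mortensen, Pagh, and P\u{a}tra\c{s}cu \cite{MPP05} answer range emptiness exactly, with $O(\log\log\log U)$ query time and $O(\log\log U)$ update time, but use $\Theta(n)$ words. A point filter with error $\eps/L$ has the right size, and it can be made extendable \cite{PSW13,LYY20} or resizable \cite{KPXZZ26}, but a range query then takes $L$ lookups. The closest earlier structure is the Memento filter \cite{Memento}, which is dynamic, has a worst-case false-positive guarantee, and expands using the method of \cite{Infini}. It keeps nearby keys in one contiguous list, so an update can take time that grows with the number of keys near it. Diva++ \cite{Diva} lists insertion, deletion, expansion, and contraction among the goals for a range filter. It targets queries of any length in little space, where \cite{GGLP15} rules out a worst-case guarantee.

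To our knowledge, it has remained open whether a dynamic range filter can have near-optimal space together with the running times of \cite{MPP05}, even when the capacity is fixed in advance.

\paragraph{This paper: Fast range filters that grow and shrink.} We construct such a filter, and it is resizable.

\begin{theorem}\label{thm:main}
Let $\gamma>0$ be a constant, $1\le L\le U$, and $1/U\le\eps\le1/2$. Put
\[
\lambda=2+\frac{\log(L/\eps)}{\log\log U},
\]
choose an integer $2\le\beta\le\lambda$, and put $s=\lceil\log_\beta\lambda\rceil$. On a word RAM with $\Theta(\log U)$-bit words, after $O(U^\gamma)$ preprocessing time, there is a resizable range filter such that:
\begin{enumerate}
\item Whenever it holds $n$ keys, it uses $n\log(L/\eps)+O(n\beta s\log\log U)+O(U^\gamma)$ bits.
\item Queries take $O(\log(2s))$ time, and updates take $O(\beta s)$ expected amortized time.
\end{enumerate}
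For any fixed sequence of $U^{O(1)}$ operations, these bounds hold outside an event of probability $U^{-c}$, where $c$ is a constant of our choice.
\end{theorem}

With $\beta=2$, updates take $O(\log\lambda)$ time and queries take $O(\log\log(2\lambda))$ time. With $\beta\approx\lambda^{\eta}$ for a constant $0<\eta<1$, queries take $O(1)$ time and updates take $O(\lambda^\eta)$ time. In both cases the second space term is $o(n\log(L/\eps))$ if $\lambda\to\infty$, and $O(n\log\log U)$ if $\lambda=O(1)$. In particular, all operations take constant time when $L/\eps$ is polylogarithmic in $U$. The $U^\gamma$ term pays for hash functions and lookup tables. We do not prove that the running times are optimal, and we know of no such proof for the exact problem either.

The construction rests on the main idea of the resizable retrieval structure of Kuszmaul, Putterman, Xu, Zhou, and Zhou \cite{KPXZZ26}. There, each key is represented by a prefix of its hash, which can be shortened but never extended. Ranking the live keys by age bounds the damage done by short prefixes, an accounting that goes back to \cite{PSW13,BE22}. When shortening would merge two prefixes, both are left long, in a ``midyard''. For us the midyard is what makes deletions exact. A deleted key leaves nothing behind, so the false-positive guarantee also covers intervals that once contained a key.

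Two things change for ranges. First, hashing each key would destroy the order. As in \cite{GGLP15,Memento}, we hash blocks of $L$ points and keep offsets within blocks intact. One collision between blocks can now affect $L$ keys at once, and we add short per-key tags to restore concentration (Section~\ref{sec:filter}). Second, the offsets are adversarial, whereas the constant-time searches of \cite{KPXZZ26} need uniformly random keys. We replace those searches by a succinct index (Section~\ref{sec:fast}). It combines the search over scales from \cite{MPP05} with weak prefix search \cite{ABR01,BBPV10}, and it uses resizable retrieval as its memory allocator.

\paragraph{A lower bound.} The costs of handling ranges \cite{GGLP15} and of not knowing the size \cite{PSW13} were known separately. We show that they add up.

\begin{theorem}\label{thm:lower}
Let $\eps\le1/4$, and let $N$ be a power of $4$ with $\log^2U\le N\le(\eps U/L)^{1/3}$. Consider any range filter that supports insertions, even with unlimited time and free random bits. For some $n\in[\sqrt N,N]$ and some sequence of $n$ insertions, its expected size after the sequence is at least
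\[
(1-2\eps)\,n\bigl(\log(L/\eps)+\log\log N\bigr)-O(n)\quad\text{bits.}
\]
\end{theorem}

Suppose that $\eps=o(1)$ and $L/\eps\le U^{1-\Omega(1)}$. Take $N=U^{\Omega(1)}$ and a small enough $\gamma$. Then, for the two choices of $\beta$ above, the space in Theorem~\ref{thm:main} is optimal to within a factor $1+o(1)$ if $\lambda\to\infty$. It is optimal up to the constant in the second term if $\lambda=O(1)$.

\paragraph{A corollary for exact range emptiness.} Our index also makes the result of \cite{MPP05} succinct, with amortized updates. The space falls from $\Theta(n\log U)$ bits to $(1+o(1))\,n\log(U/n)+O(n\log\log U)+O(U^\gamma)$ bits (Corollary~\ref{cor:exact}).

\section{The Filter as a Set of Fingerprints}\label{sec:filter}

This section specifies what the filter stores, ignoring running time. Logarithms are binary and $U$ is large. Let $w$ be the power of two in $[\log U,2\log U)$. We round $L$ and $1/\eps$ up to powers of two, which costs $O(n)$ bits. The operation sequence is fixed in advance. ``With high probability'' means with probability $1-U^{-c}$ for any desired constant $c$. A key is \defn{live} if it is currently in $S$. Two strings are \defn{comparable} if one is a prefix of the other, which includes equality.

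\paragraph{Blocks, offsets, and tags.} A key $x$ lies in \defn{block} $\lfloor x/L\rfloor$ and has \defn{offset} $o(x)=x\bmod L$. A hash function $h$ maps blocks to strings of $\lceil\log(16Uw^3/\eps)\rceil$ bits, and we write $h(x)$ for the hash of the block of $x$. A second hash function gives each key a \defn{tag} $\tau(x)$ of $8\log w$ bits. The two functions are independent, and each is uniform and $2w$-wise independent (see Appendix~\ref{sec:hash}). The \defn{class} of $x$ is the pair $(o(x),\tau(x))$. Distinct keys with the same offset lie in distinct blocks, a fact we use repeatedly.

\paragraph{Phases.} The filter keeps a power of two $N$, initially $w^3$. Just before an insertion at $n=2N$, it doubles $N$. Just after a deletion that leaves $n=N/2$, it halves $N$, provided that $N>w^3$. Each such change is a \defn{rebuild}. Thus $n\le2N$ and $N\le 2n+w^3$ at all times, and at least $N/2$ updates separate consecutive rebuilds. Define
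\[
\ell_0=\log(16N/\eps),\qquad \ell=\ell_0+3\log w .
\]
Queries look at $\ell_0$ bits of a hash, while a new key stores $\ell$ bits. The extra bits are the ``future fingerprint'' of \cite{PSW13,BE22,KPXZZ26}.

\paragraph{Records.} Each live key $x$ has one record. An \defn{ordinary} record consists of the class of $x$ and a prefix $f_x$ of $h(x)$, called its \defn{fingerprint}. It belongs to the \defn{frontyard} if $|f_x|\le\ell$ and to the \defn{midyard} otherwise. A \defn{backyard} record holds $x$ itself, and for it we set $f_x=h(x)$.

\paragraph{Operations.}
\begin{itemize}
\item To insert $x$, let $f$ be the first $\ell$ bits of $h(x)$. If an ordinary record in the class of $x$ has a fingerprint comparable with $f$, give $x$ a backyard record. Otherwise give it an ordinary record with fingerprint $f$.
\item To delete $x$, remove its backyard record if it has one. Otherwise remove the ordinary record in its class whose fingerprint is a prefix of $h(x)$.
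\item To answer a query, cut the interval into at most two pieces, each inside one block. For a piece in block $B$ with offsets $[o_1,o_2]$, let $g$ be the first $\ell_0$ bits of $h(B)$. Answer ``nonempty'' if, for either piece, some record has its offset in $[o_1,o_2]$ and its fingerprint comparable with $g$.
\item When $N$ doubles, the records stay as they are. When $N$ halves, cut each ordinary fingerprint that is longer than the new $\ell$ down to $\ell$ bits, unless another ordinary fingerprint in its class starts with the same $\ell$ bits.
\end{itemize}

\begin{invariant}\label{inv}
No two ordinary records in the same class have comparable fingerprints.
\end{invariant}

Insertions and deletions clearly preserve this. Consider a fingerprint that has just been cut. No other fingerprint in its class extends it, by the cutting rule. A proper prefix of it would have been comparable with it before the cut. So rebuilds preserve the invariant too.

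It follows that a key matches at most one ordinary record of its class, so a deletion always removes the deleted key's own record. In particular there are no false negatives.

\paragraph{Accounting by age.} The \defn{nominal length} $\nu(x)$ of a live key is the smallest value that $\ell$ has taken since $x$ was last inserted. It depends only on the operation sequence, and $\nu(x)\le|f_x|$. The next claim adapts the accounting of \cite{KPXZZ26}.

\begin{claim}\label{clm:kraft}
At all times, with the sums taken over live keys,
\[
\sum_x2^{-\nu(x)}\le\frac{\eps}{8w^2},\qquad
\sum_x2^{-\min(\nu(x),\ell_0)}\le\frac\eps4,\qquad
\sum_x2^{\ell_0-\nu(x)}\le\frac{2N}{w^2}.
\]
\end{claim}

\begin{proof}
Let $x$ be the $i$-th oldest live key. The $i$ oldest keys have all been live since $x$ was inserted, so $N\ge i/2$ throughout that period. Hence $2^{-\nu(x)}\le\eps/(8w^3i)$. The first bound follows because $\sum_{i\le n}1/i\le1+\ln U\le w$. The second sum exceeds the first by at most $n2^{-\ell_0}\le\eps/8$. The third is the first multiplied by $16N/\eps$.
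\end{proof}

\begin{lemma}\label{lem:fp}
An interval that misses $S$ is reported nonempty with probability at most $\eps/2$.
\end{lemma}

\begin{proof}
Consider a piece in block $B$. A live key $y$ with its offset in the piece lies outside $B$. It can cause a positive answer only if $h(y)$ and $h(B)$ agree on their first $\min(\nu(y),\ell_0)$ bits. By pairwise independence and Claim~\ref{clm:kraft}, some such key exists with probability at most $\eps/4$. There are at most two pieces.
\end{proof}

\paragraph{Space usage.} Records outside the frontyard take $O(w)$ bits each, so we need them to be rare. This is the purpose of the tags.

\begin{claim}\label{clm:rare}
At any given moment, with high probability, at most $n/w^2+w+1$ records are in the midyard or the backyard.
\end{claim}

\begin{proof}
For a live key $x$, consider two moments: its last insertion, and the last halving since then, if there was one. Let $C(x)$ be the set of keys $y\ne x$ with $o(y)=o(x)$ that were live at one of these moments. Let $\nu_x(y)$ be the smaller of the nominal lengths that $y$ had at those moments. These objects depend only on the operation sequence, and Claim~\ref{clm:kraft} gives $\sum_{y\in C(x)}2^{-\nu_x(y)}\le1$. Let $D(x)$ consist of those $y\in C(x)$ for which $h(y)$ and $h(x)$ agree on their first $\nu_x(y)$ bits.

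Call $x$ \emph{blocked} if some $y\in D(x)$ has the same tag as $x$. A backyard key is blocked by the key that forced it into the backyard. Now let $x$ be in the midyard. Then $N$ has halved since its insertion, and $\ell$ has not decreased since the last halving. That halving therefore declined to cut $f_x$, and the key responsible blocks $x$. So it suffices to bound the number $X$ of blocked keys.

The keys in $C(x)\cup\{x\}$ lie in distinct blocks. A union bound over the $w$-element subsets of $C(x)$ gives $\Pr[|D(x)|\ge w]\le1/w!=U^{-\omega(1)}$. We may therefore fix an $h$ with $|D(x)|<w$ for every live $x$.

Take any $w$ live keys. There are at most $w^w$ ways to choose a partner in $D(x)$ for each of them. Joining each key to its partner gives a graph with between $w$ and $2w$ vertices, none isolated. This graph contains a forest with at least $w/2$ edges. The tags agree along all these edges with probability at most $(w^{-8})^{w/2}$. So all $w$ keys are blocked with probability at most $w^{-3w}$, and $\E\binom Xw\le\binom nw w^{-3w}$. With $z=\lceil n/w^2\rceil+w$, Markov's inequality gives
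\[
\Pr[X\ge z]\le\frac{\binom nw w^{-3w}}{\binom zw}\le\Bigl(\frac{n}{(z-w+1)w^3}\Bigr)^w\le w^{-w}.\qedhere
\]
\end{proof}

The frontyard is a set of at most $n$ elements from a universe of size $2^{\ell+1}Lw^8$. All the records can thus be encoded in $n\log(L/\eps)+O(n\log w)+w^{O(1)}$ bits with high probability. It remains to find an encoding that supports fast operations.

\section{Making the Operations Fast}\label{sec:fast}

\subsection{Tools}

A \emph{retrieval} structure maps each of its keys to a value. It supports inserting an absent key, deleting a present key, and looking up a key. Looking up an absent key returns an arbitrary value. We use the following special case of \cite[Theorem 1.1]{KPXZZ26}.

\begin{theorem}[\cite{KPXZZ26}]\label{thm:retrieval}
For every constant $\gamma'>0$ there is a retrieval structure for keys in $[U']$ and values of $v=O(\log U')$ bits with the following guarantee. When it holds $m$ keys, with $\operatorname{polylog}U'\le m\le U'/2$, it uses $mv+O(m\log\log U')+(U')^{\gamma'}$ bits and performs each operation in $O(1)$ time, with high probability in $m$.
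\end{theorem}

We use a constant number of these structures, with $U'=U^{O(1)}$, and one ordinary linear-space hash table with constant-time operations \cite{DM90}. Each is padded with $U^{\gamma/2}$ dummy keys, so that its guarantees hold with high probability in $U$. Each has its own random bits, and the operations we send to it never depend on those bits. By a union bound we may assume that the guarantees hold throughout.

We also use the dynamic fusion trees of P\u{a}tra\c{s}cu and Thorup \cite{PT14}. They store $m\le w^{O(1)}$ integers of $O(w)$ bits in $O(m+w)$ words, and support insertion, deletion, predecessor, and successor in $O(1)$ time.

\subsection{Buckets}

\begin{lemma}\label{lem:bucket}
Let $b=O(w)$. A set of $m=O(w^3)$ strings of $b$ bits can be stored in $mb+O(m\log w+w^2)$ bits, with predecessor and successor in $O(1)$ time and updates in $O(1)$ amortized time. All such sets share one retrieval structure and $O(U^\gamma)$ bits of lookup tables.
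\end{lemma}

\begin{proof}
Let $k=\Theta(w/\log w)$, with a small constant. Divide the universe into intervals, called \emph{chunks}, that hold between $k$ and $4k$ strings each. A sole chunk may hold fewer. A chunk that overflows is split in half. A chunk that underflows is merged with a neighbor, and the result is split in half if it has more than $3k$ strings. This costs $O(1)$ amortized reinsertions per update. The left endpoints of the chunks are kept in a fusion tree. We spend $O(w)$ bits per chunk, which is $O(\log w)$ bits per string.

Each string occupies one of the $O(k)$ numbered slots of its chunk. It is stored in the retrieval structure under the key (chunk identifier, slot), at a cost of $b+O(\log w)$ bits. The chunk itself stores a blind trie \cite{FG99}. This consists of the shape of the compacted binary trie of its strings, the bit position tested at each branching node, and the slot of each leaf. It takes $O(k\log w)\le(\gamma/8)\log U$ bits.

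To search for $y$, descend the blind trie according to the bits of $y$. This takes $O(1)$ table lookups, each consuming $(\gamma/8)\log U$ bits of $y$. The leaf we reach has a longest common prefix with $y$ among the strings of the chunk. Fetch its string and find the first position where it differs from $y$. One more lookup then gives the slots of the neighbors of $y$, or the blind trie after inserting or deleting $y$. A neighbor that is not in this chunk is in an adjacent one.
\end{proof}

\subsection{The Range Index}

\begin{lemma}\label{lem:index}
Let $b=O(w)$, $\Lambda=\lceil b/\log w\rceil$, $2\le\beta\le O(w)$, and $\kappa=\lceil\log_\beta(\Lambda+1)\rceil$. One can maintain sets $Y_1,\dots,Y_M\subseteq\{0,1\}^b$ of total size $m\le m_{\max}$ in
\[
mb+O(m_{\max}\,\beta\kappa\log w+Mw^3)+O(U^\gamma)
\]
bits. Updates take $O(\beta\kappa)$ amortized time, the minimum of $Y_j$ takes $O(1)$ time, and deciding whether $Y_j$ meets a given interval takes $O(\log(2\kappa))$ time. Given the shared structures, creating or discarding an empty index takes $O(m_{\max}+Mw^2)$ time.
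\end{lemma}

\begin{proof}
We describe one set $Y=Y_j$. All sets share the hash table and the retrieval structures, with $j$ included in the keys. Other objects come from pools that are allocated for capacity $m_{\max}$. Pad each string with leading zeros to $\Lambda$ digits of $\log w$ bits, and view it as a leaf in the complete $w$-ary trie of depth $\Lambda$.

\paragraph{Marked nodes.} Divide the leaves into intervals, called \emph{buckets}, that hold between $w^3$ and $4w^3$ strings of $Y$ each. A sole bucket may hold fewer. Buckets are linked in order, stored by Lemma~\ref{lem:bucket}, and split and merged in the same way as chunks. The first leaf of a bucket is a \emph{separator}.

An internal node is \emph{marked} if it is a prefix of a separator. Leaves are never marked. The root is marked, and so is every ancestor of a marked node. The leaves below an unmarked node all lie in one bucket.

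The hash table holds the marked nodes. For each marked node $u$ and each digit $c$, we store a pointer $T_u[c]$ to the bucket containing the first leaf below $uc$. This costs $O(\Lambda w^2)=O(w^3)$ bits per bucket. For an unmarked node $v$, let $\alpha(v)$ be the depth of its deepest marked ancestor $u$. Given $\alpha(v)$, we find the bucket of $v$ in constant time: it is $T_u[c]$, where $c$ is the digit of $v$ that follows $u$.

\paragraph{Hints.} Let $v$ be an unmarked node of depth $d$ that is a prefix of a string in $Y$. Call $v$ \emph{hinted} if, for some $0\le i<\kappa$,
\[
\beta^i\text{ divides }d\qquad\text{and}\qquad d-\alpha(v)\le\beta^{i+1}.
\]
A retrieval structure maps every hinted node $v$ to $\alpha(v)$. All unmarked prefixes of one string have the same value of $\alpha$, so a string has at most $\beta\kappa$ hinted prefixes. Each costs $O(\log w)$ bits. Together with Lemma~\ref{lem:bucket}, this gives the space bound.

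\paragraph{Queries.} Given $[y_1,y_2]$, let $v$ be the lowest common ancestor of $y_1$ and $y_2$, and let $d$ be its depth.

Suppose that $v$ is marked. Let $c$ be the digit of $y_2$ that follows $v$, and let $z$ be the first leaf below $vc$. Then $y_1<z\le y_2$, and $z$ lies in bucket $T_v[c]$. When there are several buckets, none is empty. Hence the predecessor and the successor of $z$ in $Y$, if they exist, lie in this bucket or an adjacent one. The interval meets $Y$ exactly when it contains $z\in Y$ or one of these two strings. This takes $O(1)$ time.

Suppose that $v$ is unmarked. Let $v_i$ be its ancestor at depth $d_i=\beta^i\lfloor d/\beta^i\rfloor$. Then $v_0=v$ is unmarked and $v_\kappa$ is the root. A binary search finds, in $O(\log(2\kappa))$ time, the index $i$ such that $v_i$ is unmarked and $v_{i+1}$ is marked. We have
\[
\alpha(v_i)=\alpha(v)\ge d_{i+1}>d_i-\beta^{i+1}.
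\]
So if any string of $Y$ lies below $v$, then $v_i$ is hinted. Look up $v_i$ to obtain a number $a$. Check that $a<d$, that the ancestor of $v$ at depth $a$ is marked, and that the one at depth $a+1$ is not. If the check fails, then $v_i$ is not hinted, and the interval is empty. If it succeeds, then $a=\alpha(v)$. We find the bucket that contains the whole interval and search it.

The minimum of $Y$ is found in the first bucket.

\paragraph{Updates.} To insert or delete $y$, compute $\alpha(y)$ by binary search over the depths, in $O(1+\log\Lambda)=O(\beta\kappa)$ time, and update the bucket of $y$. An unmarked prefix of $y$ is shared with another string of $Y$ exactly when it is shared with a neighbor of $y$ in this bucket. So we know which hints to add or remove.

It remains to handle a split or a merge. It replaces $O(1)$ buckets covering an interval $[z_1,z_2)$, and both $z_1$ and $z_2$ remain separators (if the interval extends to the last leaf, ignore $z_2$). The value $\alpha(y)$ is determined by the nearest separators on the two sides of $y$. It is therefore unchanged for $y$ outside the interval, and so are the hints of such strings. We remove the hints of the old buckets and insert those of the new ones, in $O(w^3\beta\kappa)$ time.

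A marked node whose leaves meet $[z_1,z_2)$ is a prefix of one of the $O(1)$ separators in $[z_1,z_2]$. Thus only $O(\Lambda)$ marks and tables $T_u$ change, which takes $O(w^2)$ time. Since splits and merges occur once per $\Omega(w^3)$ updates, their amortized cost is $O(\beta\kappa)$.
\end{proof}

\subsection{Storing the Records}

For an $\ell_0$-bit string $g$ and an offset $o$, the \defn{list} $(g,o)$ has one \defn{entry} for each record with offset $o$ whose fingerprint is comparable with $g$. A fingerprint of at least $\ell_0$ bits appears in one list. A \defn{short} fingerprint $f$, meaning one with $|f|<\ell_0$, appears in $2^{\ell_0-|f|}$ lists. (Copying short fingerprints in this way is due to \cite{PSW13}.) By Claim~\ref{clm:kraft}, short fingerprints have at most $2N/w^2$ entries in total.

\paragraph{The index.} We store the names $(g,o)$ of the nonempty lists using Lemma~\ref{lem:index}, with $M=N/w^3$ and $m_{\max}=3N$. The first $\log M$ bits of $g$ select the set $Y_j$. The rest of $g$, followed by $o$, is the stored string. Hence
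\[
b=\log(L/\eps)+3\log w+4,\qquad \Lambda=O(\lambda),\qquad\kappa=O(s).
\]
Each piece of a filter query is now a single index query, for the interval from $(g,o_1)$ to $(g,o_2)$.

\paragraph{The entries.} The $i$-th entry of list $(g,o)$ is stored in a retrieval structure under the key $(g,o,i)$. Its value has $O(\log w)$ bits, one of which says whether the entry is last in its list. For a frontyard record that is not short, the value holds the tag and the at most $3\log w$ fingerprint bits that follow $g$, with their number. For any other record, the value holds a flag, and the full record is stored under the same key in a second retrieval structure with $O(w)$-bit values. By Claims~\ref{clm:kraft} and~\ref{clm:rare}, this second structure holds $O(N/w^2+w)$ entries with high probability.

The index tells us whether a list is empty. A nonempty list can be scanned, extended, or have an entry removed in time linear in its length.

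\paragraph{Updates.} Let $g$ be the first $\ell_0$ bits of $h(x)$. Every record that matters for inserting or deleting $x$ appears in the list $(g,o(x))$, so we scan that list and apply the rule from Section~\ref{sec:filter}. When the deleted record is short, we remove it from all its lists. By Invariant~\ref{inv}, its fingerprint and tag identify it in each of them. The index is updated whenever a list becomes empty or nonempty.

\paragraph{Rebuilds.} We create a new index, and use one extra key bit to keep old and new objects apart in the shared structures. Then we drain the old index one list at a time, by repeatedly taking minima. We read the list and delete it. An entry with a short fingerprint $f$ is discarded unless $g$ equals $f$ padded with zeros, so that each record is processed exactly once.

If $N$ has halved, we next apply the cutting rule. The new $\ell$ is at least the old $\ell_0$, so fingerprints in one class that share their first $\ell$ bits are in the same old list. The rule can therefore be applied within the list. Finally, we add each remaining record to its new lists.

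\begin{claim}\label{clm:time}
On average over any initial segment of the updates, each update causes $O(1)$ index operations and $O(1)$ expected work on lists.
\end{claim}

\begin{proof}
Let $c(x)=\max\{1,2^{\ell_0-\nu(x)}\}$. The entries of $x$ lie among the $c(x)$ lists $(g,o(x))$ for which $g$ agrees with $h(x)$ on its first $\min(\nu(x),\ell_0)$ bits. Condition on $h(x)$. By pairwise independence and Claim~\ref{clm:kraft}, each of these lists has at most $\eps/4$ other entries in expectation. So scanning all of them takes $O(c(x))$ expected time.

A rebuild scans, for each entry, its old list or its new list a constant number of times. By Claim~\ref{clm:kraft}, $\sum_xc(x)\le3N$ both before and after the rebuild. A rebuild thus takes $O(N)$ index operations and $O(N)$ expected other work, which we charge to the preceding $\Omega(N)$ updates.

A key inserted since the last rebuild has $c(x)=1$. Any other live key has the same $c(x)$ as it had just after that rebuild, and we charge its deletion to the rebuild.
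\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The structure gives exactly the answers specified in Section~\ref{sec:filter}. So there are no false negatives, and Lemma~\ref{lem:fp} together with Appendix~\ref{sec:hash} bounds the false-positive probability by $\eps$. The time bounds follow from Lemma~\ref{lem:index} and Claim~\ref{clm:time}.

There are $n+O(N/w^2)$ entries, and at most that many nonempty lists. This remains true during a rebuild, counting old and new together, because a record that is not short is removed from its old list before it enters a new one. With high probability, the index and the entries therefore use
\[
\bigl(n+O(N/w^2)\bigr)b+O(N\beta s\log w)+O(U^\gamma)
\]
bits. Since $b=\log(L/\eps)+O(\log w)$ and $N\le2n+w^3$, this is the claimed bound.

Finally, $w^{O(1)}$ bits of scratch space suffice. By Claim~\ref{clm:kraft} and a union bound over $w$-element sets of keys, a given list has $w$ or more entries with probability at most $1/w!$, and there are only $U^{O(1)}$ lists. A union bound over the operations completes the proof.
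\end{proof}

\begin{corollary}\label{cor:exact}
Let $\gamma>0$ be a constant. A set of $n$ keys in $[U]$ can be maintained in
\[
n\log\frac Un+O\Bigl(n\log\log U\cdot\log\Bigl(2+\frac{\log(U/n)}{\log\log U}\Bigr)\Bigr)+O(U^\gamma)
\]
bits, with exact emptiness queries for arbitrary intervals in $O(\log\log\log U)$ time and updates in $O(\log\log U)$ amortized time. The bounds hold with high probability over $U^{O(1)}$ operations.
\end{corollary}

\begin{proof}
Maintain $N$ as before. Store the keys by Lemma~\ref{lem:index} with $\beta=2$, $M=N/w^3$, and $m_{\max}=2N$, letting the first $\log M$ bits of a key select its set. Then $b=\log(U/N)+O(\log w)$. A second index, with a single set and capacity $M$, holds the numbers $j$ for which $Y_j\ne\emptyset$. It takes $O(Mw+w^3)$ bits. A query needs at most two calls to the first index and one to the second. A rebuild moves the keys one at a time.
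\end{proof}

\section{Lower Bound}

The proof combines the argument of \cite{PSW13} for growing sets with the observation of \cite{GGLP15} that empty queries next to a key reveal its position. Inserting a key that is already present is illegal in our model, so the sets defined below are only approximately nested. A related difficulty is treated in \cite{KLZ25}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $N=4^J$, and use $V=\lfloor U/L\rfloor$ disjoint blocks of $L$ points. The hypotheses give $\eps V\ge N^3/2$ and $V\ge2N^3$. Call a sequence of keys \emph{admissible} if its keys lie in distinct blocks among these. Insert a uniformly random admissible sequence $x_1,\dots,x_N$. Let $\rho$ be the random tape of the filter, and let $\sigma_j$ be its state after $2^j$ insertions.

Let $A_j$ be the set of keys that occur in some admissible sequence of length $2^j$ leading to $\sigma_j$ under the tape $\rho$. Let $\B_j$ be the set of blocks that meet $A_j$. Both are determined by $j$, $\sigma_j$, and $\rho$. Since there are no false negatives, state $\sigma_j$ answers ``nonempty'' to every query that meets $A_j$. Querying whole blocks shows that
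\[
\E|\B_j|\le\eps V+N\le2\eps V .
\]

\paragraph{Finding a stage with few new blocks.} Fix $\rho$ and the first $2^{j-1}$ keys. For each block in $\B_{j-1}$, fix an admissible sequence that witnesses its membership. The next $2^{j-1}$ keys avoid all the blocks of this witness, except with probability at most $N^2/(V-N)\le2N^2/V$. When they do, the witness followed by these keys is admissible and leads to $\sigma_j$, so the block is in $\B_j$. Hence
\[
\E|\B_{j-1}\setminus\B_j|\le4\eps N^2\le\eps V/J .
\]
Put $a_j=\E|\B_j\setminus\B_{j-1}|$. Then $a_j=\E|\B_j|-\E|\B_{j-1}|+\E|\B_{j-1}\setminus\B_j|$, and so $a_1+\dots+a_{2J}\le4\eps V$. Since $\sum_{r\ge0}2^{-r/2}<3.5$, averaging gives a $j\in\{J+1,\dots,2J\}$ with
\[
\sum_{r=0}^{j-1}2^{-r/2}a_{j-r}\le14\eps V/J .
\]
Fix this $j$, and let $n=2^j$. For every $1\le i\le j$,
\begin{equation}\label{eq:new}
\E|\B_j\setminus\B_{i-1}|\le a_i+\dots+a_j\le14\cdot2^{(j-i)/2}\,\eps V/J .
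\end{equation}

\paragraph{Describing the keys.} Let $2^{i-1}<t\le2^i$, where $1\le i\le j$. Call $x_t$ \emph{good} if its block is not in $\B_{i-1}$ and $x_t$ is the smallest element of $A_j$ in that block. If the first condition fails, then the whole block is a false positive after $2^{i-1}$ insertions. If the second fails, then the part of the block to the left of $x_t$ is a false positive after $n$ insertions. So the probability $p$ that $x_t$ is not good is at most $2\eps\le1/2$.

The earlier keys, $\sigma_j$, and $\rho$ together determine $\B_{i-1}$, $\B_j$, and $A_j$. Given them, a good key is determined by its block, which lies in $\B_j\setminus\B_{i-1}$. We spend one bit to say whether $x_t$ is good. Writing $\mathrm H$ for entropy, Jensen's inequality and \eqref{eq:new} give
\begin{align*}
\mathrm H(x_t\mid x_{<t},\sigma_j,\rho)
&\le1+p\log(VL)+(1-p)\log\frac{\E|\B_j\setminus\B_{i-1}|}{1-p}\\
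&\le\log(VL)-(1-2\eps)\log(LJ/\eps)+6+(j-i)/2 .
\end{align*}
On the other hand, $\mathrm H(x_t\mid x_{<t},\rho)\ge\log((V-N)L)\ge\log(VL)-1$. Sum the differences over $2\le t\le n$, using $\sum_{i\le j}2^{i-1}(j-i)\le n$. The chain rule for mutual information yields
\[
\mathrm H(\sigma_j\mid\rho)\ge(n-1)(1-2\eps)\log(LJ/\eps)-8n .
\]
Here $\log J=\log\log N-1$ and $\log(LJ/\eps)\le\log U\le n$. The right side is therefore the bound in the theorem.

A random string of expected length $\mu$ has entropy at most $\mu+O(\log(2+\mu))$. If $\E|\sigma_j|>n\log U$ there is nothing to prove, and otherwise the logarithmic term is $O(n)$. So the bound holds for $\E|\sigma_j|$, and hence for some fixed sequence of $n$ insertions.
\end{proof}

\appendix
\section{The Hash Functions}\label{sec:hash}

We need $2w$-wise independent functions on $O(w)$-bit strings that can be evaluated in constant time. Siegel \cite{Siegel04} and Thorup \cite{Thorup13} give a construction with $O(U^\gamma)$ bits, $O(U^\gamma)$ setup time, and $O(1)$ evaluation time. It consists of a random graph and independent random tables. With probability $1-U^{-\Omega(1)}$ over the graph, the function is uniform and $U^{\Omega(1)}$-wise independent over the choice of the tables.

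Take the exclusive-or of a constant number of independent copies. The result has this independence as soon as one of the graphs is good, so the failure probability drops to $U^{-c}$ for any constant $c$. We build $h$ and $\tau$ in this way, and our analysis is conditioned on both succeeding. A failure adds at most $2U^{-c}\le\eps/2$ to the false-positive probability, and it never causes a false negative.

\end{document}
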